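\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label=\textbf{(\arabic*)},itemsep=2pt}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\O}{\mathcal O}
\renewcommand{\H}{\mathrm H}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\U}{\mathfrak U}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathrm R}
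\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\dlog}{\mathrm{dlog}\,}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Optimal Cohomological Bounds for $p$-adic Nearby Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zavyalov proved that the nearby cycles of an $\O^+/p$-vector bundle on a $d$-dimensional rigid-analytic variety over a perfectoid field are almost coherent, and that they are almost concentrated in degrees $[0,d]$ on all sufficiently fine formal models. He asked whether, over an algebraically closed field, this bound holds without almost mathematics. We show that it does. More generally, we find the exact bounds over every $p$-adic field: they are $d+\delta$ for small bundles and $2d+\delta$ for arbitrary bundles, where $\delta$ is the $p$-cohomological dimension of the inertia group. When $\delta$ is finite, both are attained on every formal model. We also construct a line bundle for which the almost bound $d$ holds and the actual bound $d$ fails.
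\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $K$ be a $p$-adic non-archimedean field, and let $\X$ be an admissible formal $\O_K$-scheme whose generic fiber $X$ has dimension $d$. The $p$-adic nearby cycles functor is the derived pushforward along
\[
\nu\colon (X^\diamondsuit_v,\O^+/p)\to(\X_{\mathrm{Zar}},\O_\X/p).
\]
An $\O^+/p$-vector bundle $\E$ is \emph{small} if it becomes free on a finite \'etale cover. We call it \emph{locally small on $\X$} if it is small on the generic fibers of the members of some affine open covering of $\X$. Our starting point is the following theorem.

\begin{thm}\label{thm:zav}(Zavyalov, \cite[Theorem 7.1.2]{Z}) Suppose that $K$ is perfectoid. The sheaves $\R^i\nu_*\E$ are quasi-coherent and almost coherent, and they are almost zero for $i>2d$. If $\E$ is locally small on $\X$, they are almost zero for $i>d$. Every $\E$ becomes locally small after an admissible blow-up of $\X$.
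\end{thm}

Quasi-coherence here is an actual statement, while the vanishing is only an almost one. For algebraically closed $K$, Zavyalov observes that the bound $2d$ holds literally. He leaves open whether the bound $d$ does, even for a cofinal family of models \cite[Remark 7.1.5]{Z}. His proof computes cohomology on a perfectoid cover, and this loses all almost zero information. He also reports an example of Gabber in which the almost bound $d$ fails on a given model \cite[Remark 7.1.6]{Z}.

The closest known statement without almost mathematics concerns $\Fp$-coefficients. On a $d$-dimensional affinoid over an algebraically closed field, Bhatt and Mathew proved vanishing of $\Fp$-cohomology above degree $d+1$ \cite[Theorem 7.3]{BM}. Gabber and Zavyalov lowered this to $d$ \cite[Theorems 3.1 and 4.4]{GZ}.

In this paper we answer Zavyalov's question, remove the perfectoid hypothesis from the cohomological bounds, and show that the resulting bounds cannot be improved.

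\subsection{Vanishing of nearby cycles (Sections~\ref{sec:prelim}--\ref{sec:bound})}

The only invariant of the ground field that matters is
\[
\delta=\delta(K):=\mathrm{cd}_p(I_K),
\]
the $p$-cohomological dimension of its inertia group. It is zero exactly when $K$ has no wildly ramified extension, for example when $K$ is algebraically closed. It is at most $1$ for perfectoid $K$, by tilting. It equals $1$ for finite extensions of $\mathbf Q_p$ and for the completion of $\mathbf Q_p(\mu_{p^\infty})$. For a point $x\in\X$, we write $\dim x$ for the dimension of its closure.

\begin{thm}\label{thm:A}(Lemma~\ref{lem:qc} and Theorem~\ref{thm:main}) Let $K$ be any $p$-adic non-archimedean field, let $\E$ be an $\O^+/p$-vector bundle on $X$, and let $\F$ be a Zariski-constructible sheaf of $\Fp$-modules supported in dimension at most $n$. The sheaves $\R^i\nu_*(\F\otimes\E)$ are quasi-coherent, and almost coherent if $K$ is perfectoid. Moreover,
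\begin{enumerate}
\item if $\E$ is locally small on $\X$, then $\R^i\nu_*(\F\otimes\E)=0$ for $i>n+\delta$;
\item for arbitrary $\E$, the stalk of $\R^i\nu_*(\F\otimes\E)$ at $x$ is zero for $i>2n+\delta-\dim x$;
\item for an $\O^+$-vector bundle $\E^+$ with reduction $\E$, the sheaves $\R^i\nu_*\E^+$ satisfy the same bounds with $n=d$.
\end{enumerate}
\end{thm}

In particular, the answer to Zavyalov's question is positive.

\begin{cor}\label{cor:A} Suppose that $K$ is algebraically closed. Then
\[
\mathbf R\nu_*\E\in\mathbf D^{[0,d]}_{qc,acoh}(\X_0)
\]
whenever $\E$ is locally small on $\X$. For any $\E$, this holds on all sufficiently fine formal models of $X$.
\end{cor}

The bounds in \cite[Theorems 7.1.9 and 7.1.11]{Z}, for Zariski-constructible complexes and for $\O^+$-vector bundles, likewise become actual bounds when $K$ is algebraically closed. The core of the argument is the case $\E=\O^+/p$ over such a field.

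\begin{proof}[Proof Sketch]
Let $\m$ be the maximal ideal of $\O_K$, and let $X$ be affinoid.
\begin{enumerate}
\item The cohomology that Theorem~\ref{thm:zav} does not control is that of $\O^+/\m$. We show that Frobenius acts locally finitely on it.
\item A non-zero locally finite module with injective Frobenius acquires a non-zero fixed vector after an \'etale base change. The Artin--Schreier sequence then reduces the problem to $\Fp$-coefficients.
\item The vanishing for $\Fp$-coefficients is known by \cite{GZ}. We give a short different proof, which deduces it from almost coherence. \qedhere
\end{enumerate}
\end{proof}

The first two steps are modeled on the Riemann--Hilbert functors of Bhatt and Lurie (see \cite{BL} and \cite[\S3]{Bh2}); locally finite modules with bijective Frobenius are the algebraic Frobenius modules of \cite{BL}. The third step uses Anderson's contraction argument for Cartier operators \cite{And}. The passage to general coefficients is a d\'evissage in the style of \cite{Ha} and \cite[\S7.12]{Z}.

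\subsection{Optimality (Section~\ref{sec:opt})}

The bounds of Theorem~\ref{thm:A} are attained for every field with $\delta<\infty$, on every model, and at points of every dimension.

\begin{thm}\label{thm:B}(Section~\ref{sec:proofB}) Suppose that $\delta<\infty$, and let $0\le c\le d$. There are an $\O^+/p$-vector bundle $\E_c$ on $X$ and a point $x\in\X$ with $\dim x=d-c$ such that
\[
(\R^{d+c+\delta}\nu_*\E_c)_x\neq0 .
\]
The bundle $\E_0$ is small, and each $\E_c$ lifts to an $\O^+$-vector bundle. If $K$ is algebraically closed, then $\E_c$ is a line bundle and this stalk is not even almost zero.
\end{thm}

So, for every $\X$, the largest degree of a non-zero nearby cycles sheaf is exactly $d+\delta$ among locally small bundles and exactly $2d+\delta$ among all bundles. In particular, Corollary~\ref{cor:A} extends to a perfectoid field if and only if that field has no wildly ramified extension. The last assertion of Theorem~\ref{thm:B} shows that the failure found by Gabber occurs on every model of positive dimension, and reaches degree $2d$.

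One might expect that over an algebraically closed field the almost bound $d$ always implies the actual one. This is false.

\begin{thm}\label{thm:C}(Section~\ref{sec:proofC}) Suppose that $K$ is algebraically closed, with residue field not algebraic over $\Fp$. There are a smooth affinoid curve $X$ and an $\O^+/p$-line bundle $\LL$ on $X$ such that $\H^2(X,\LL)$ is almost zero but not zero.
\end{thm}

\begin{rmk} We prove the first part of Theorem~\ref{thm:A} under a weaker hypothesis than smallness (Definition~\ref{def:weak}). We do not give a necessary and sufficient condition on an individual bundle for the bound $d+\delta$ to hold.
\end{rmk}

\subsection{Notation}

A $p$-adic non-archimedean field is complete of rank $1$ and of mixed characteristic $(0,p)$. We write $C$ for the completed algebraic closure of $K$, $\m$ for the maximal ideal of $\O_C$, and $k=\O_C/\m$. The absolute Galois group of $K$ is $G_K$. Admissible formal schemes are quasi-compact and quasi-separated, and $\X_0$ is the mod-$p$ fiber of $\X$. The generic fibers of $\X,\Y,\U$ are denoted by $X,Y,U$. Zariski-constructible sheaves have coefficients in $\Fp$, and $\F\otimes\E$ is taken over $\Fp$. On a rigid-analytic variety over $C$ we put
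\[
\Ob:=\O^+/\m\O^+ .
\]
References to \cite{Z} use the numbering of its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Recollection: $\O^+/p$-vector bundles}

We use the following results of Zavyalov.

\begin{thm}\label{thm:input} Let $X$ be a rigid-analytic variety over $K$, and let $\E$ be an $\O^+/p$-vector bundle on $X^\diamondsuit_v$.
\begin{enumerate}
\item\label{in:1} (\cite[Corollary 6.6.9 and \S6.7]{Z}) The bundle $\E$ comes from a unique $\O^+/p$-vector bundle on $X_{\text{\rm\'et}}$. For Zariski-constructible $\F$, the \'etale and $v$-cohomology of $\F\otimes\E$ agree. Every point of $X$ has an affinoid neighborhood on which $\E$ is small.
\item\label{in:2} (\cite[Corollary 7.2.9]{Z}) If $g\colon Y\to X$ is finite and $\F$ is Zariski-constructible on $Y$, then $g_*\F\otimes\E\simeq\mathbf Rg_*(\F\otimes g^*\E)$.
\item\label{in:3} (\cite[Theorem 7.1.2]{Z}) Suppose that $K$ is perfectoid and that $X$ is the generic fiber of an admissible $\Spf A_0$. Then $\H^i(X,\E)$ is almost coherent over $A_0/p$, and its formation commutes with \'etale base change $\Spf A_0'\to\Spf A_0$. If $\E$ is small, it is almost zero for $i>\dim X$.
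\end{enumerate}
\end{thm}

By \ref{in:1} we can, and do, work on the \'etale site. The stalk of $\O^+/p$ at a geometric point $\Spa(C',C'^+)$ is $C'^+/p$ (see the proof of \cite[Lemma 7.2.5]{Z}). We also use Raynaud's theorem that a finite covering of $X$ by quasi-compact opens is induced by an open covering of an admissible blow-up of $\X$ \cite[Lemma 8.4/5]{Bo}.

Let $U$ be quasi-compact and quasi-separated over $C$. On torsion sheaves, $\RG(U,-)$ commutes with filtered colimits and has finite cohomological dimension \cite[Lemma 2.3.13 and Corollary 2.8.3]{Hu}. Since $\O^+/p$ is flat over $\O_C/p$, resolving an $\O_C/p$-module $M$ by free modules gives
\begin{equation}\label{eq:proj}
\RG(U,\O^+/p\otimes_{\O_C/p}M)\simeq\RG(U,\O^+/p)\otimes^L_{\O_C/p}M .
\end{equation}
This has two consequences for an affinoid $X$ over $C$. Taking $M=k$, we see that $\H^i(X,\Ob)$ commutes with \'etale base change on an affine model. Taking $M=\m/a\m$ with $a\mid p$, and using that tensoring with $\m$ is exact and kills almost zero modules, we get
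\begin{equation}\label{eq:almost}
\H^i(X,\m\O^+/a\m\O^+)=0\quad\text{for }i>\dim X .
\end{equation}

\subsection{Arbitrary ground fields}

In this subsection $\G=\F\otimes\E$, where $\F$ is Zariski-constructible and $\E$ is an $\O^+/p$-vector bundle.

The pullback of $\O^+/p$ from $X$ to $X_C$ is $\O^+/p$, as one sees on stalks. So, for $X$ quasi-compact and quasi-separated, the limit theorem \cite[Proposition 2.4.4]{Hu} gives a spectral sequence of continuous cohomology of discrete modules
\begin{equation}\label{eq:HS}
\H^a\big(G_K,\H^b(X_C,\G)\big)\Rightarrow\H^{a+b}(X,\G).
\end{equation}

\begin{lemma}\label{lem:inertia} Let $M$ be an $\O_C/p$-module with a discrete semilinear action of $G_K$. Then $\H^a(G_K,M)=0$ if and only if $\H^a(I_K,M)=0$. In particular, $\H^a(G_K,M)=0$ for $a>\delta$.
\end{lemma}

\begin{proof}
The ring of integers $\O_{K^{\mathrm{ur}}}$ of the maximal unramified extension is a union of finite \'etale Galois extensions of $\O_K$. By Galois descent, an $\O_{K^{\mathrm{ur}}}$-module with a discrete semilinear action of $G_K/I_K$ is generated by its invariants and has no higher cohomology. Apply this to the modules $\H^a(I_K,M)$ in the Hochschild--Serre spectral sequence.
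\end{proof}

\begin{lemma}\label{lem:qc} Let $\X=\Spf A_0$ be admissible. Then $\R^i\nu_*\G$ is the quasi-coherent sheaf associated with the $A_0/p$-module $\H^i(X,\G)$. This module is almost coherent if $K$ is perfectoid.
\end{lemma}

\begin{proof}
For the first claim we must show that $\H^i(X,\G)[1/f]\to\H^i(\{|f|=1\},\G)$ is bijective for $f\in A_0$.

Suppose that $K$ is perfectoid. The complexes $\F\in\mathbf D^b_{zc}(X;\Fp)$ for which both claims hold form a thick triangulated subcategory. It contains $g_*\Fp$ for every finite $g\colon Y\to X$, by Theorem~\ref{thm:input}\ref{in:2} and \ref{in:3} applied to a model of $Y$ that is finite over $\X$. These sheaves generate $\mathbf D^b_{zc}(X;\Fp)$ by \cite[Proposition 3.6]{BH}.

For general $K$, the first claim follows from the case of $C$ and \eqref{eq:HS}, because continuous cohomology commutes with filtered colimits.
\end{proof}

\section{Cohomology of $\O^+/p$ on affinoids}\label{sec:affinoid}

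Throughout this section the ground field is $C$. We prove that $\O^+/p$ has no cohomology on an affinoid above its dimension.

\subsection{$\Fp$-coefficients}

The next proposition is a special case of the main vanishing theorem of \cite{GZ}. The proof below uses almost coherence in place of algebraization.

\begin{prop}\label{prop:Fp} Let $X$ be an affinoid of dimension at most $d$. Then $\H^i(X,\Fp)=0$ for $i>d$.
\end{prop}

\begin{proof}
Fix an affine model $\Spf A_0$ of $X$ and an element $\varpi\in\O_C$ with $\varpi^p=p$.

{\it Step $1$. An Artin--Schreier sequence.} Consider the inclusion
\[
\iota\colon\mathcal A:=\varpi^{-1}\m\O^+/\m\O^+\longrightarrow\mathcal B:=p^{-1}\m\O^+/\m\O^+ .
\]
For sections $x,y$ of $\varpi^{-1}\m\O^+$, the difference $(x+y)^p-x^p-y^p$ lies in $\m\O^+$. Hence $x\mapsto x^p$ defines an additive map $\varphi\colon\mathcal A\to\mathcal B$.

We claim that $\varphi$ is bijective and that the sequence
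\[
0\to\Fp\to\mathcal A\xrightarrow{\varphi-\iota}\mathcal B\to0
\]
is exact. At a geometric point $\Spa(C',C'^+)$, the stalks of $\mathcal A$ and $\mathcal B$ are $\varpi^{-1}C'^{\circ\circ}/C'^{\circ\circ}$ and $p^{-1}C'^{\circ\circ}/C'^{\circ\circ}$. Bijectivity of $\varphi$ is then clear. A root of $x^p-x=b$ satisfies $|x|\le\max(1,|b|^{1/p})$, and $|x^p-x|<1$ exactly when $x\in\Z+C'^{\circ\circ}$. This proves the claim.

By \eqref{eq:almost}, $\mathcal A$ and $\mathcal B$ have no cohomology above degree $d$. Put
\[
W=\H^d(X,\mathcal B)\simeq\m\otimes_{\O_C}\H^d(X,\O^+/p),\qquad\psi=\iota\circ\varphi^{-1}\colon W\to W .
\]
It remains to show that $1-\psi$ is surjective. Note that $\psi(f^pw)=f\psi(w)$ for $f\in A_0$.

{\it Step $2$. The image of $\psi$ lies in a finitely generated $A_0$-submodule.} Multiplication by $p/\varpi$ on $\mathcal B$ is a surjection $\mathcal B\to\mathcal A$ followed by $\iota$. The kernel of this surjection has no $\H^{d+1}$, by \eqref{eq:almost}. Hence $\psi(W)=(p/\varpi)W$. Since $W$ is almost finitely generated, $\psi(W)$ is contained in a submodule $W'=\sum_{j=1}^rA_0w_j$.

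{\it Step $3$. The module $W'$ is a union of $\psi$-stable finitely generated $\O_C$-modules.} Choose $T_1,\dots,T_m\in A_0$ generating the $\O_C$-algebra $A_0/p$. Let $W_D$ be the $\O_C$-span of the elements $T^ew_j$ with all $e_l\le D$. Choose $D_0$ such that $\psi(T^ew_j)\in W_{D_0}$ whenever all $e_l<p$. Every element of $\O_C$ is a $p$-th power, and
\[
\psi(c^pT^{pe'+e}w_j)=cT^{e'}\psi(T^ew_j).
\]
Thus $\psi(W_D)\subset W_{\lfloor D/p\rfloor+D_0}\subset W_D$ for $D\geq2D_0$.

{\it Step $4$. Surjectivity.} Any $w\in W$ is congruent to $\psi(w)\in W'$ modulo $(1-\psi)W$. So it suffices to show that $1-\psi$ is surjective on a $\psi$-stable module $\sum_{j=1}^N\O_Cv_j$. Write $\psi(v_l)=\sum_jb_{jl}v_j$. Then
\[
(1-\psi)\Big(\sum_jy_j^pv_j\Big)=\sum_j\Big(y_j^p-\sum_lb_{jl}y_l\Big)v_j .
\]
For any $c_j\in\O_C$, the equations $y_j^p-\sum_lb_{jl}y_l=c_j$ define a finite free $\O_C$-algebra of rank $p^N$. It has an $\O_C$-point because $C$ is algebraically closed.
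\end{proof}

\subsection{Locally finite Frobenius modules}

Let $R$ be a noetherian $\Fp$-algebra. A \emph{Frobenius module} is an $R$-module $M$ with an additive map $\varphi\colon M\to M$ such that $\varphi(fm)=f^p\varphi(m)$. We use the same term for quasi-coherent sheaves.

\begin{defn} An element $m\in M$ is \emph{finite} if $\sum_{n\geq0}R\varphi^n(m)$ is finitely generated. The module $M$ is \emph{locally finite} if all its elements are finite.
\end{defn}

Finite elements form a Frobenius submodule, and local finiteness passes to subquotients and finite direct sums.

\begin{lemma}\label{lem:lf}
\begin{enumerate}
\item\label{lf:1} Let $u\colon M\to M'$ be a map of Frobenius modules with locally finite kernel. If $u(m)$ is finite, then so is $m$. In particular, local finiteness is stable under extensions.
\item\label{lf:2} Let $S$ be a proper $R$-scheme with a finite affine open covering $\{S_a\}$, and let $\M$ be a quasi-coherent Frobenius module on $S$. A global section of $\M$ that is finite over each $\O(S_a)$ is finite over $R$. If each $\M(S_a)$ is locally finite, then so is each $\H^j(S,\M)$.
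\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{lf:1}, there is an element $m'=\varphi^n(m)-\sum_{j<n}f_j\varphi^j(m)$ in $\ker u$. The elements $\varphi^j(m)$ for $j<n$ and $\varphi^j(m')$ for $j\geq0$ span a finitely generated $\varphi$-stable submodule containing $m$.

For \ref{lf:2}, let $\N\subset\M$ be a coherent subsheaf generated on each $S_a$ by finite elements. Then $\sum_n\O_S\varphi^n(\N)$ is coherent and $\varphi$-stable, so its cohomology groups are finitely generated Frobenius modules. This gives the first claim. Under the hypothesis of the second claim, $\M$ is the filtered union of such subsheaves, and cohomology commutes with this union.
\end{proof}

\begin{lemma}\label{lem:fixed} Let $M\neq0$ be a locally finite Frobenius module on which $\varphi$ is injective. Then $(M\otimes_RR')^{\varphi=1}\neq0$ for some \'etale $R$-algebra $R'$.
\end{lemma}

\begin{proof}
Choose a non-zero finitely generated Frobenius submodule $N$ and a minimal prime $\mathfrak p$ of its support. Then $N_\mathfrak p$ has finite length, and $\varphi$ remains injective on it. Since $\varphi^n(\mathfrak pN_\mathfrak p)\subset\mathfrak p^{p^n}N_\mathfrak p=0$ for large $n$, the module $N_\mathfrak p$ is a vector space over the residue field $\kappa$ of $\mathfrak p$.

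The subspaces spanned by $\varphi^n(N_\mathfrak p)$ decrease and are non-zero. They therefore stabilize at some $V\neq0$, on which the linearization of $\varphi$ is bijective. By \cite[Proposition 4.1.1]{Ka}, $V\otimes_\kappa\kappa^{\mathrm{sep}}$ has a basis of fixed vectors. This space is contained in $M\otimes_RR_\mathfrak p^{\mathrm{sh}}$, and $R_\mathfrak p^{\mathrm{sh}}$ is a filtered colimit of \'etale $R$-algebras.
\end{proof}

\subsection{The cohomology of $\Ob$ is locally finite}

The stalks of $\Ob$ are valuation rings with algebraically closed fraction fields of characteristic $p$. So the Frobenius $\varphi$ of $\Ob$ is bijective, and we have an exact sequence
\begin{equation}\label{eq:AS}
0\to\Fp\to\Ob\xrightarrow{\varphi-1}\Ob\to0 .
\end{equation}

\begin{prop}\label{prop:lf} Let $\X=\Spf A_0$ be admissible. Then $\H^i(X,\Ob)$ is a locally finite Frobenius module over $A_0\otimes k$ for every $i$.
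\end{prop}

\begin{proof}
We argue by induction on $i$, for all $\X$ simultaneously. Fix $\alpha\in\H^i(X,\Ob)$.

{\it Step $1$. Let $\X'\to\X$ be an admissible blow-up with a finite affine open covering $\{\U_a\}$. If each $\alpha|_{U_a}$ is finite over $\O(\U_a)\otimes k$, then $\alpha$ is finite.} The sheaves $\M^j=\R^j\nu_{\X',*}\Ob$ are quasi-coherent Frobenius modules on the special fiber $\X'_k$, with sections $\H^j(U_a,\Ob)$ on $\U_a$. By Lemma~\ref{lem:lf}\ref{lf:2}, the image of $\alpha$ under
\[
\H^i(X,\Ob)\to\H^0(\X'_k,\M^i)
\]
is finite. The kernel of this map is an iterated extension of subquotients of the modules $\H^b(\X'_k,\M^{i-b})$ with $b\geq1$. These are locally finite by induction and Lemma~\ref{lem:lf}\ref{lf:2}. Now apply Lemma~\ref{lem:lf}\ref{lf:1}.

{\it Step $2$. Let $\Spf B_0\to\X$ be a finite morphism of admissible formal schemes whose generic fiber $V\to X$ is a torsor under a finite group $G$. If $\alpha|_V$ is finite over $B_0\otimes k$, then $\alpha$ is finite.} Since $B_0$ is finite over $A_0$, the class $\alpha|_V$ is finite over $A_0\otimes k$. The kernel of $\H^i(X,\Ob)\to\H^i(V,\Ob)$ is an iterated extension of subquotients of the modules $\H^b(G,\H^{i-b}(V,\Ob))$ with $b\geq1$. By the bar complex, these are subquotients of finite direct sums of $\H^{i-b}(V,\Ob)$. So they are locally finite, and Lemma~\ref{lem:lf}\ref{lf:1} applies again.

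{\it Step $3$. A suitable covering.} Call $W\to X$ \emph{good} if $\alpha|_W$ is zero (when $i>0$) or lifts to $\O^+(W)$ (when $i=0$). We claim that every $x\in X$ has an affinoid neighborhood $U$ with a torsor $V\to U$ under a finite group, such that $V$ is covered by good opens.

There is a good \'etale $W\to X$ with a point $w$ over $x$. By \cite[Lemma 2.2.8]{Hu}, after shrinking we may assume that $W$ is open in a finite \'etale space $V_1$ over a connected affinoid neighborhood $U$ of $x$. Choose a Galois cover $V\to U$, with group $G$, and a $U$-morphism $V\to V_1$ whose image contains $w$. Let $W'$ be the preimage of $W$ in $V$. The translates $gW'$ are good. Their union is the preimage of the image of $W'$ in $U$, which is an open neighborhood of $x$. Shrinking $U$ proves the claim.

{\it Step $4$. Conclusion.} By Raynaud's theorem and Step~1, we may assume that $X=U$. By Step~2, we may assume that $X=V$. By Raynaud's theorem and Step~1 again, we may assume that $X$ is good. If $i>0$, then $\alpha=0$. If $i=0$, then $\alpha$ lifts to $\O^+(X)$, which is integral over $A_0$. So the $A_0\otimes k$-algebra generated by $\alpha$ is a finitely generated $\varphi$-stable module.
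\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{thm:affinoid} Let $X$ be an affinoid over $C$ of dimension at most $d$, and let $a\in\m$ divide $p$. Then
\[
\H^i(X,\Ob)=0\quad\text{and}\quad\H^i(X,\O^+/a)=0\qquad\text{for }i>d .
\]
\end{thm}

\begin{proof}
Choose an affine model $\Spf A_0$, and suppose that $M=\H^i(X,\Ob)$ is non-zero for some $i>d$. By Proposition~\ref{prop:lf} and Lemma~\ref{lem:fixed}, there is an \'etale $A_0\otimes k$-algebra $R'$ such that $M\otimes R'$ has a non-zero fixed vector.

Lift $R'$ to an \'etale morphism $\Spf A_0'\to\Spf A_0$, with generic fiber $X'$. Then $M\otimes R'\simeq\H^i(X',\Ob)$ as Frobenius modules. By \eqref{eq:AS}, the fixed vectors are the image of $\H^i(X',\Fp)$. This group vanishes by Proposition~\ref{prop:Fp}, a contradiction.

The second claim follows from the first, from \eqref{eq:almost}, and from the exact sequence
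\[
0\to\Ob\xrightarrow{\ a\ }\m\O^+/a\m\O^+\to\O^+/a\to\Ob\to0. \qedhere
\]
\end{proof}

\section{Cohomological bounds on nearby cycles}\label{sec:bound}

\subsection{General coefficients}

\begin{defn}\label{def:weak} An $\O^+/p$-vector bundle $\E$ on an affinoid $U$ over $K$ is \emph{weakly small} if there is a finite surjective morphism $V\to U_C$ such that $\E|_V/\m$ is a free $\Ob$-module. We define \emph{locally weakly small on $\X$} using an affine open covering of $\X$, as before.
\end{defn}

Small bundles are weakly small. The cover $V$ is allowed to be ramified.

\begin{prop}\label{prop:coeff} Let $X$ be an affinoid over $C$, let $\E$ be weakly small, and let $\F$ be a Zariski-constructible sheaf supported in dimension at most $n$. Then $\H^i(X,\F\otimes\E)=0$ for $i>n$.
\end{prop}

\begin{proof}
{\it Step $1$. The case where $\F=\Fp$, $\dim X\le n$ and $\E/\m$ is free.} We have $\E/\m=\colim_N\E/p^{1/N}$. So a basis of $\E/\m$ lifts to sections of $\E/p^{1/N}$ for some $N$. These form a basis, because $\m\O^+/p^{1/N}$ consists of locally nilpotent sections. Thus $\E$ has a finite filtration whose graded pieces are free over $\O^+/p^{1/N}$, and Theorem~\ref{thm:affinoid} applies.

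{\it Step $2$. A generic presentation of $\F$.} We now argue by induction on $n$, the case of empty support being trivial. By Theorem~\ref{thm:input}\ref{in:2}, we may assume that $X$ is reduced of dimension at most $n$. Choose a dense normal Zariski-open $j\colon U\to X$ on which $\F$ is a local system.

In characteristic $0$, a finite \'etale cover of a dense Zariski-open subset of a normal rigid space extends to a finite cover of that space \cite[Theorem 1.6]{Ha}. Applying this on the normalization of $X$, we get a finite surjection onto $X$ that trivializes $\F|_U$. Take its fiber product with a finite surjection that trivializes $\E/\m$, and pass to the reduced subspace. This gives a finite surjection $g\colon Y\to X$ that trivializes both. After shrinking $U$, it is \'etale over $U$.

The trace map shows that $\F|_U$ is a quotient of $(g_*\Fp^r)|_U$ for some $r$. Put $\F'=j_!j^{-1}g_*\Fp^r$. We obtain maps
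\[
\F'\hookrightarrow g_*\Fp^r\qquad\text{and}\qquad u\colon\F'\to\F,
\]
both with cokernel supported in dimension less than $n$.

{\it Step $3$. Conclusion.} Step~1 on $Y$ and the induction hypothesis give $\H^i(X,\F'\otimes\E)=0$ for $i>n$. We finish by descending induction on $i>n$, for all Zariski-constructible sheaves on $X$ at once. It can be started because the cohomological dimension is finite. The group $\H^i(X,\operatorname{im}u\otimes\E)$ lies between
\[
\H^i(X,\F'\otimes\E)=0\qquad\text{and}\qquad\H^{i+1}(X,\ker u\otimes\E)=0,
\]
so it vanishes. Since also $\H^i(X,\operatorname{coker}u\otimes\E)=0$, we get $\H^i(X,\F\otimes\E)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

The ground field $K$ is again arbitrary.

\begin{thm}\label{thm:main} Let $\X$ be an admissible formal $\O_K$-scheme with generic fiber $X$ of dimension $d$. Let $\E$ be an $\O^+/p$-vector bundle, and let $\F$ be a Zariski-constructible sheaf supported in dimension at most $n$.
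\begin{enumerate}
\item\label{m:1} If $\E$ is locally weakly small on $\X$, then $\R^i\nu_*(\F\otimes\E)=0$ for $i>n+\delta$.
\item\label{m:2} In general, $\R^i\nu_*(\F\otimes\E)_x=0$ for $i>2n+\delta-\dim x$.
\item\label{m:3} If $\E=\E^+/p$ for an $\O^+$-vector bundle $\E^+$ on $X_v^\diamondsuit$, then $\R^i\nu_*\E^+$ satisfies the same bounds with $n=d$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\G=\F\otimes\E$.

\ref{m:1}: Let $\U\subset\X$ be an affine open with $\E|_U$ weakly small. Such opens form a basis. By Proposition~\ref{prop:coeff}, $\H^i(U_C,\G)=0$ for $i>n$. By \eqref{eq:HS} and Lemma~\ref{lem:inertia}, $\H^i(U,\G)=0$ for $i>n+\delta$.

\ref{m:2}: We may assume that $\X$ is affine. By Theorem~\ref{thm:input}\ref{in:2}, we may replace $\X$ by the schematic closure of the support of $\F$, and so assume that $n=d$.

By Theorem~\ref{thm:input}\ref{in:1} and Raynaud's theorem, there is an admissible blow-up $\pi\colon\X'\to\X$ on which $\E$ is locally small. By \ref{m:1} and Lemma~\ref{lem:qc}, we have $\H^i(U',\G)=0$ for $i>d+\delta$ and for every affine open $\U'\subset\X'$.

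The special fiber of $\X'$ has dimension $d$, so the fiber $\pi^{-1}(x)$ has dimension $e\le d-\dim x$. Write the special fiber of $\X'$ as the $\operatorname{Proj}$ of a graded algebra over that of $\X$. By graded prime avoidance, there are $e+1$ homogeneous elements of positive degree with no common zero on $\pi^{-1}(x)$. Since $\pi$ is closed, they have no common zero over any sufficiently small affine neighborhood $\U$ of $x$. So $\pi^{-1}(\U)$ is covered by $e+1$ affine opens with affine intersections. The alternating \v Cech spectral sequence gives $\H^i(U,\G)=0$ for $i>d+\delta+e$.

\ref{m:3}: For each $U$ as above, $\RG(U_v^\diamondsuit,\E^+)$ is derived $p$-complete, because $\O^+$ is \cite[Lemma 6.3.5]{Z}. Its reduction modulo $p$ is $\RG(U,\E)$. A derived $p$-complete complex lies in $\mathbf D^{\le m}$ as soon as its reduction does \cite[Lemma A.3]{Z}.
\end{proof}

Together with Lemma~\ref{lem:qc}, this proves Theorem~\ref{thm:A}. Corollary~\ref{cor:A} follows, since $\E$ is locally small on some admissible blow-up and hence on every further one.

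\section{Optimality of the bounds}\label{sec:opt}

\subsection{Top cohomology and differential forms}

To prove non-vanishing we need explicit quotients of the top cohomology. For a smooth affinoid $U$ over $C$ of pure dimension $d$, put
\[
H(U)=\H^d(U_{\text{pro\'et}},\widehat\O^+).
\]
The complex $\RG(U_{\text{pro\'et}},\widehat\O^+)$ is derived $p$-complete, with reduction $\RG(U,\O^+/p)$ (see \cite[Remark 5.5]{BMS} and \cite[Corollary 3.17]{S1}). By Theorem~\ref{thm:affinoid} it lies in degrees at most $d$. Therefore
\begin{equation}\label{eq:top}
\H^d(U,\O^+/p)=H(U)/p,\qquad\H^d(U,\Ob)=H(U)/\m .
\end{equation}
The Hodge--Tate isomorphism $\H^d(U_{\text{pro\'et}},\widehat\O)\simeq\Omega^d(U)(-d)$ of \cite[Proposition 3.23 and Lemma 3.24]{S2} gives an $\O^+(U)$-linear map
\[
h\colon H(U)\to\Omega^d(U)(-d).
\]
It is functorial, also for semilinear automorphisms. After twisting by $\Z_p(d)$, it sends the cup product of the Kummer classes of units $f_1,\dots,f_d$ to $\dlog f_1\wedge\dots\wedge\dlog f_d$. We fix a basis of $\Z_p(1)$ and omit the twist where no Galois action is involved.

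\begin{lemma}\label{lem:lattice} Suppose that $U$ is the generic fiber of $\Spf R$, and that $\Spf R$ is \'etale over $\Spf\O_C\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle$. Then the image of $h$ is $R\omega$, where $\omega=\dlog t_1\wedge\dots\wedge\dlog t_d$.
\end{lemma}

\begin{proof}
Let $R_\infty$ be obtained by adjoining all $p$-power roots of the $t_l$ and completing, and let $\Gamma=\Z_p(1)^d$. The map $\H^d_{\mathrm{cont}}(\Gamma,R_\infty)\to H(U)$ is an almost isomorphism \cite[Lemmas 4.10 and 5.6]{S1}.

Its source is the module of coinvariants of the completed direct sum of the lines $Rt^a$, for $a\in(\Z[1/p]\cap[0,1))^d$. The summand $a=0$ contributes a copy of $R$, generated by the product of the Kummer classes of the $t_l$. The coinvariants of its complement are killed by $\zeta_p-1$.

Hence $R\omega\subset\operatorname{im}h$ and $\m\cdot\operatorname{im}h\subset R\omega$. Finally, $R$ is the unit ball of the supremum norm on $R[1/p]$, so any $f\in R[1/p]$ with $\m f\subset R$ lies in $R$.
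\end{proof}

\subsection{Line bundles on a polydisc}

Let $\mathbf D=\Spa(K\langle T_1,\dots,T_d\rangle)$, and fix $0\le c\le d$. The open ideal $\mathcal I=\prod_{l\le c}(p,T_l)$ generates an invertible ideal of $\O^+$. We put
\[
\LL=(\mathcal I\O^+)^{-1}/p,\qquad B=\{|T_l|=1\text{ for }l>c\}\subset\mathbf D .
\]

\begin{prop}\label{prop:disc} We have $\H^j(B_C,\LL)=0$ for $j>d+c$. There is a $G_K$-equivariant and $\O_C[T_1,\dots,T_d]$-linear surjection
\[
\rho\colon\H^{d+c}(B_C,\LL)\to N:=(\O_C/p)[T_{c+1}^{\pm1},\dots,T_d^{\pm1}](-d),
\]
where $T_1,\dots,T_c$ act on $N$ by zero.
\end{prop}

\begin{proof}
For $\sigma\in\{-,0,+\}^c$, let $B_\sigma\subset B_C$ be the affinoid where, for each $l\le c$, we have $|T_l|\le|p|$, $|T_l|=|p|$ or $|T_l|\geq|p|$ according as $\sigma_l$ is $-$, $0$ or $+$. On $B_\sigma$ the bundle $\LL$ is free, with generator
\[
\gamma_\sigma=\prod_{\sigma_l\neq+}p^{-1}\prod_{\sigma_l=+}T_l^{-1}.
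\]
Applying Mayer--Vietoris in each of the first $c$ variables gives a spectral sequence
\[
E_1^{a,b}=\bigoplus_{\sigma\text{ has }a\text{ zeros}}\H^b(B_\sigma,\LL)\Rightarrow\H^{a+b}(B_C,\LL).
\]
It is concentrated in $a\le c$, and in $b\le d$ by Theorem~\ref{thm:affinoid}. This proves the vanishing. It also shows that $\H^{d+c}(B_C,\LL)$ is the quotient of $\H^d(B_0,\LL)$ by the images of the groups $\H^d(B_\sigma,\LL)$, where $\sigma$ has exactly one non-zero entry. Here $B_0$ is the torus given by $\sigma=0$.

Put $\omega=\dlog T_1\wedge\dots\wedge\dlog T_d$. By \eqref{eq:top}, a class in $\H^d(B_0,\LL)$ has the form $\gamma_0\alpha$, with $\alpha\in H(B_0)$ unique modulo $p$. By Lemma~\ref{lem:lattice}, $h(\alpha)=f\omega$, and $f$ runs through all of $\O^+(B_0)$. Define $\rho(\gamma_0\alpha)$ as the constant term of $f$ with respect to $T_1,\dots,T_c$, reduced modulo $p$. This map is surjective and equivariant. It is linear because $T_l\in p\O^+(B_0)$ for $l\le c$.

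It remains to show that $\rho$ kills $\gamma_\sigma\alpha$ for $\alpha\in H(B_\sigma)$, where $\sigma_l$ is the only non-zero entry of $\sigma$. Write $h(\alpha)=f\omega$.

If $\sigma_l=-$, then $f\omega$ is holomorphic along $T_l=0$. So $f$ is divisible by $T_l$ and has no constant term.

If $\sigma_l=+$, then $\gamma_\sigma=(p/T_l)\gamma_0$ on $B_0$. The constant term of $(p/T_l)f$ is $pf_l$, where $f_l$ is the coefficient of the monomial $T_l$ in the Laurent expansion of $f$ in $T_1,\dots,T_c$. Lemma~\ref{lem:lattice}, applied to the torus $\{|T_l|=1\}\subset B_\sigma$, shows that $|f|\le1$ there. Hence $|f_l|\le1$, and $pf_l$ vanishes modulo $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:proofB}

Put $m=d+c+\delta$.

{\it Step $1$. A finite extension of $K$.} The wild inertia group $P$ is the Sylow pro-$p$ subgroup of $I_K$, so $\H^\delta(P,\Fp)\neq0$. It is also the intersection of the groups $I_{K'}$ for the finite tame extensions $K'/K$. Hence there is such an extension with $\mu_p\subset K'$ and $\H^\delta(I_{K'},\Fp)\neq0$. We have $\delta(K')=\delta$, and $\H^\delta(G_{K'},k)\neq0$ by Lemma~\ref{lem:inertia}.

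Let $\mathbf L$ be the $\Fp$-local system obtained by pushing $\Fp$ forward from $K'$ to $K$. If $K=C$, then $\mathbf L=\Fp$.

{\it Step $2$. The polydisc.} Consider $\E=\mathbf L\otimes\LL$ on $\mathbf D$, with its standard model. Let $\xi$ be the generic point of $T_1=\dots=T_c=0$ in the special fiber, so that $\dim\xi=d-c$. By \eqref{eq:HS}, Lemma~\ref{lem:inertia} and Proposition~\ref{prop:disc},
\[
\H^m(B,\E)=\H^m(B_{K'},\LL)=\H^\delta\big(G_{K'},\H^{d+c}(B_C,\LL)\big).
\]
The functor $\H^\delta(G_{K'},-)$ is right exact on semilinear modules. So $\H^m(B,\E)$ surjects onto
\[
\H^\delta(G_{K'},N/\m N)\simeq\H^\delta(G_{K'},k)\otimes_{\Fp}\Fp[T_{c+1}^{\pm1},\dots,T_d^{\pm1}],
\]
whose localization at $\xi$ is non-zero. By Lemma~\ref{lem:qc}, $(\R^m\nu_*\E)_\xi\neq0$. If $K=C$, this stalk surjects onto $N_\xi$, so it is not almost zero.

{\it Step $3$. Finite covers of the polydisc.} Choose an affine open $\U=\Spf A_0\subset\X$ with $\dim U=d$. Noether normalization \cite[Theorem 0.9.2.10]{FK} gives a finite injection $\O_K\langle T_1,\dots,T_d\rangle\to A_0$, and so a finite surjection $g\colon U\to\mathbf D$. For a Zariski-constructible sheaf $\F$ on $\mathbf D$, put
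\[
\Phi^i(\F)=\R^i\nu_*(\F\otimes\E)_\xi .
\]
By Theorem~\ref{thm:main}\ref{m:2}, $\Phi^{m+1}=0$, so $\Phi^m$ is right exact. By the same result, $\Phi^{m-1}$ and $\Phi^m$ vanish on sheaves supported in dimension less than $d$.

Let $j$ be the inclusion of a dense Zariski-open subset of $\mathbf D$ over which $U_{\mathrm{red}}$ is \'etale. The inclusion $j_!j^{-1}g_*\Fp\to g_*\Fp$ and the trace $j_!j^{-1}g_*\Fp\to\Fp$ both have cokernel supported in dimension less than $d$. They induce
\[
\Phi^m(g_*\Fp)\xleftarrow{\ \sim\ }\Phi^m(j_!j^{-1}g_*\Fp)\twoheadrightarrow\Phi^m(\Fp).
\]
The left-hand side is the localization of $\H^m(U,g^*\E)$ at $\xi$. Hence $(\R^m\nu_*g^*\E)_x\neq0$ for one of the finitely many points $x\in\U$ over $\xi$, and $\dim x=d-c$. If $K=C$, we can choose $x$ so that the stalk is not almost zero.

{\it Step $4$. Extension to $\X$.} The open ideal $\mathcal IA_0$ extends to a finitely generated open ideal $\mathcal J\subset\O_\X$ \cite[\S8.2]{Bo}. We take $\mathcal J=\O_\X$ if $c=0$. Then
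\[
\E_c=\mathbf L\otimes(\mathcal J\O^+)^{-1}/p
\]
restricts to $g^*\E$ on $U$, so it has the required non-zero stalk. It lifts to an $\O^+$-vector bundle because $\mathbf L$ lifts to a $\Z_p$-local system. The bundle $\E_0=\mathbf L\otimes\O^+/p$ is small. \qed

\begin{rmk} The bounds in Theorem~\ref{thm:main}\ref{m:3} are also optimal. Indeed, if $\E_c^+$ lifts $\E_c$, then $(\R^{m+1}\nu_*\E_c^+)_x=0$. So $(\R^m\nu_*\E_c^+)_x$ surjects onto $(\R^m\nu_*\E_c)_x$.
\end{rmk}

\subsection{Proof of Theorem~\ref{thm:C}}\label{sec:proofC}

Here $K=C$, and $k$ is not algebraic over $\Fp$. We begin with a lemma in characteristic $p$.

\begin{lemma}\label{lem:nontorsion} Let $E$ be a smooth proper connected curve over $k$, and let $L$ be a line bundle of degree $0$ and infinite order. Let $\N$ be a torsion-free quasi-coherent Frobenius module on $E$, with $\varphi$ injective, that is locally finite on affine opens. Then $\H^0(E,L\otimes\N)=0$.
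\end{lemma}

\begin{proof}
A non-zero section is an injection $L^{-1}\to\N$. Applying $\varphi^n$, we get non-zero maps $s_n\colon L^{-p^n}\to\N$. By local finiteness, the sheaves $\mathcal V_j=\sum_{n\geq j}\operatorname{im}s_n$ are coherent, hence they are vector bundles.

Let $F$ be the absolute Frobenius of $E$. Then $\varphi$ induces surjections $F^*\mathcal V_j\to\mathcal V_{j+1}\subset\mathcal V_j$. For large $j$ the ranks are constant, so these surjections are isomorphisms and $p\deg\mathcal V_j\le\deg\mathcal V_j$. On the other hand, $\mathcal V_j$ is a quotient of a finite direct sum of line bundles of degree $0$. It follows that $\mathcal V_j$ is semistable of degree $0$.

Such a bundle has only finitely many Jordan--H\"older factors. But every $L^{-p^n}$ with $n\geq j$ is one of them, and these bundles are pairwise non-isomorphic.
\end{proof}

{\it Step $1$. The construction.} Choose an elliptic curve $\Y$ over $\O_C$ whose special fiber $E$ has a point of infinite order. For example, take $E$ defined over $\overline{\mathbf F}_p$ and a point with a transcendental coordinate. Lifting this point gives a line bundle $L_\Y$ on $\Y$ whose restriction $L$ to $E$ has degree $0$ and infinite order. Let $\LL$ be the pullback of $L_\Y$ to an $\O^+/p$-line bundle on $Y$.

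Let $z$ be a local equation of the zero section at the origin $o\in E$. Blow up $\Y$ in the ideal $(p,z)$, and remove the point $z/p=0$ from the exceptional line. The result $\X'$ has special fiber $S=E\cup\mathbf A^1$. Its generic fiber $X$ is a quasi-compact open subset of $Y$ different from $Y$, hence an affinoid \cite{FM}.

{\it Step $2$. $\H^2(X,\LL)$ is almost zero.} The curve $Y$ is the union of $X$ and the disc $\{|z|\le|p|\}$. They meet in a circle on which $\LL$ is trivial. By Mayer--Vietoris and Theorem~\ref{thm:affinoid}, $\H^2(Y,\LL)\to\H^2(X,\LL)$ is surjective.

Now consider the pro-\'etale cover $\widetilde Y=\lim_{[p]}Y$. The preimage of an affine open of $\Y$ in $\lim_{[p]}\Y$ is the formal spectrum of an integral perfectoid ring \cite[\S2.2]{Bh1}. Almost acyclicity on affinoid perfectoids \cite[Lemma 4.10]{S1} therefore gives
\[
\RG(\widetilde Y,\LL)\simeq^a\colim_n\RG(\Y_0,[p^n]^*L_\Y/p).
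\]
Each term is a perfect complex over $\O_C/p$. Its reduction $\RG(E,[p^n]^*L)$ is zero, because $[p^n]^*L$ is non-trivial of degree $0$. So each term is zero. By the Hochschild--Serre spectral sequence, $\RG(Y,\LL)$ is almost zero.

{\it Step $3$. Reduction to the special fiber.} Put $\M=\R^1\nu_{\X',*}\Ob$. By Theorem~\ref{thm:affinoid}, the higher direct images of $\Ob$ vanish above degree $1$. Since $S$ is a curve and $X$ has no cohomology above degree $2$, the Leray spectral sequence and the projection formula give a surjection
\[
\H^2(X,\LL)\twoheadrightarrow\H^2(X,\LL/\m)=\H^1(S,L\otimes\M).
\]
Let $\eta$ be the generic point of $E$, and let $\N$ be the image of $\M$ in the constant sheaf $\M_\eta$ on $E$. Then $\H^1(S,L\otimes\M)$ surjects onto $\H^1(E,L\otimes\N)$. It is enough to show that the last group is non-zero.

{\it Step $4$. $\H^1(E,L\otimes\N)\neq0$.} By \eqref{eq:top} and Lemma~\ref{lem:lattice}, the map $h$ induces an $\O$-linear map $\overline h\colon\M\to\Omega^1_E$ over $E\smallsetminus\{o\}$.

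Choose a closed point $x\neq o$ of $E$, and a local function $f$ on $\Y$ whose reduction $\overline f$ has a simple zero at $x$. Its Kummer class defines an element $\beta\in\M_\eta$ with $\varphi(\beta)=\beta$ and $\overline h(\beta)=\dlog\overline f$. This form has a pole at $x$, so $\beta\notin\N_x$.

Put $\N'=\N+\O_E\beta\subset\M_\eta$. Then $\N'/\N$ is a non-zero coherent torsion sheaf. The sheaf $\N'$ is torsion-free with injective Frobenius, and it is locally finite by Proposition~\ref{prop:lf}. By Lemma~\ref{lem:nontorsion}, $\H^0(E,L\otimes\N')=0$. We conclude that
\[
0\neq\H^0(E,L\otimes\N'/\N)\hookrightarrow\H^1(E,L\otimes\N).
\]
This completes the proof. \qed

\end{document}
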